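# A short proof of the adiabatic limit theorem for Chern–Simons–Schrödinger vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demoulini and Stuart proved that, near self-dual coupling, Manton's system on a closed surface is approximated by a Hamiltonian flow on the vortex moduli space. We give a short, self-contained proof. We treat the large term in the equation as a Lagrange multiplier and invert one first-order elliptic operator. The theorem then follows from two identities and Gronwall's inequality. The proof needs less of the initial data than the original, and it gives a linear error bound in the endpoint norm $H^1\times H^2$.

## 1. Setting and results

### The equations

We follow the conventions of [DS]. Let $\Sigma$ be a closed connected Riemann surface with metric $e^{2\rho}|dz|^2$, where $z=x^1+ix^2$. Let $L$ be a Hermitian line bundle of degree $N$, with $|\Sigma|>4\pi N$, and fix a smooth unitary connection $\nabla$ on $L$.

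A configuration $\psi=(A,\Phi)$ consists of a real 1-form and a section of $L$. Put $D=\nabla-iA$ and define $B$ by $[D_1,D_2]=-ie^{2\rho}B$. Then $B-*dA$ is a fixed function and $\int B=2\pi N$.

We write $\bar\Phi\phi$ for the pointwise Hermitian product, $\langle\cdot,\cdot\rangle$ for the real $L^2$ inner product, and $\|\cdot\|$ for the $L^2$ norm. Set
$$\mathcal H_s=H^{s-1}\times H^s,\qquad \mathbb J(a,\phi)=(*a,i\phi),\qquad *a=a_1dx^2-a_2dx^1,$$
and, for a fixed sign $\sigma$,
$$\mathcal V(\psi)=\frac12\int\Big(B^2+|D\Phi|^2+\frac14(1-|\Phi|^2)^2\Big),\qquad U(\psi)=\frac\sigma8\int(1-|\Phi|^2)^2 .$$
Their $L^2$ gradients are denoted by $\mathcal V'$ and $U'$. Thus $U'(\psi)=(0,-\frac\sigma2(1-|\Phi|^2)\Phi)$. The infinitesimal gauge transformation given by a real function $\chi$ is $G_\psi\chi=(d\chi,i\chi\Phi)$.

With coupling $\lambda=1+\sigma/\mu$ and slow time $\tau=t/\mu$, Manton's system [M] and the gauge condition of [DS] are
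$$\mathbb J\dot\psi=\mu\mathcal V'(\psi)+U'(\psi)+\mathbb JG_\psi A_0,\tag{1}$$
$$d^*\dot A+\operatorname{Im}(\bar\Phi\dot\Phi)=0.\tag{2}$$
Here $A_0$ is the real time component of the connection, and $d^*=-\operatorname{div}$. As in [DS], the results concern given smooth solutions. Their existence is treated in [D] and [DS, §1.4].

### Vortices and the limit equation

Write $a^{0,1}=\frac12(a_1+ia_2)\,d\bar z$, let $\bar\partial$ be the $(0,1)$ part of $\nabla$, and put
$$m=B-\tfrac12(1-|\Phi|^2),\qquad \eta=\bar\partial\Phi-iA^{0,1}\Phi .$$
The vortex space is $\mathcal S_N=\{\psi\in\mathcal H_2: m=0,\ \eta=0\}$. Manton's model also imposes $m=0$ on solutions of (1). Our proof works with or without this constraint.

Define
$$\mathcal D_\psi(a,\phi)=\big(\ell a+\bar\Phi\phi,\ \ \bar\partial\phi-iA^{0,1}\phi-ia^{0,1}\Phi\big),\tag{3}$$
where
$$\ell a=*da+i\,d^*a=-ie^{-2\rho}(\partial_1-i\partial_2)(a_1+ia_2).$$
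The real part of the first component of (3) is the linearization of $m$. Its imaginary part is the expression in (2). The second component is the linearization of $\eta$.

The moduli space $\mathcal M_N$ of vortices modulo gauge is the manifold $\operatorname{Sym}^N\Sigma$. Its tangent space at $[\psi]$ is $\ker\mathcal D_\psi$, and its symplectic form is $\Omega=\langle\mathbb J\cdot,\cdot\rangle$; see [Br, BD]. We use this description only to interpret the limit equation
$$\mathbb J\dot\psi_S=P_{\psi_S}U'(\psi_S),\qquad \psi_S(0)=\psi_0.\tag{4}$$
Here $P_\psi$ is the $L^2$-orthogonal projection onto $\ker\mathcal D_\psi$. A solution of (4) means a $C^1$ curve in $\mathcal H_2$.

### The known result

**Theorem A** (Demoulini–Stuart [DS, Main Theorem 1.7.2]). *Let $\psi_0\in\mathcal S_N$ be smooth. For $\mu\ge1$ let $\psi_\mu$ be smooth solutions of (1)–(2) such that*
$$\lim_{\mu\to\infty}\|\psi_\mu(0)-\psi_0\|_{\mathcal H_2}=0,\qquad \sup_\mu\big(\|\psi_\mu(0)\|_{\mathcal H_2}+\|\dot\psi_\mu(0)\|_{H^1}\big)<\infty .$$
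*Then there is $\tau_*>0$, independent of $\mu$, with the following properties.*

**(a)** *Equation (4) has a unique solution on $[-\tau_*,\tau_*]$. It lies in $\mathcal S_N$ and satisfies (2). Its projection to $(\mathcal M_N,\Omega)$ is the unique trajectory of the Hamiltonian $U|_{\mathcal M_N}$ starting at $[\psi_0]$.*

**(b)** *For every $s<2$,*
$$\lim_{\mu\to\infty}\ \sup_{|\tau|\le\tau_*}\|\psi_\mu(\tau)-\psi_S(\tau)\|_{\mathcal H_s}=0 .$$

The proof in [DS] is the only one I know of. It follows the compactness strategy of Rubin and Ungar [RU] and gives no rate. Stuart [S] had earlier treated the relativistic model by a perturbative construction. Zhao [Z] recently proved well-posedness and orbital stability for Manton's system on $\mathbb R^2$. He does not derive the limiting motion, and he cites [DS] for the adiabatic limit on closed surfaces.

### What is new

The main contribution is the proof of Theorem A in §§2–5. A few further lines, in §6, give a stronger statement.

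**Theorem B.** *Let $\psi_0\in\mathcal S_N$ be smooth and let $K>0$. There are $\tau_*,\varepsilon_*,C>0$ such that (a) holds, and such that every smooth solution of (1)–(2), for any $\mu\ge1$, with*
$$\|\dot\psi(0)\|_{L^2}\le K,\qquad \varepsilon:=\|\psi(0)-\psi_0\|_{\mathcal H_2}+\mu^{-1}\le\varepsilon_*\tag{5}$$
*satisfies*
$$\sup_{|\tau|\le\tau_*}\|\psi(\tau)-\psi_S(\tau)\|_{\mathcal H_2}\le C\varepsilon .$$

So the initial velocity need only be bounded in $L^2$, the endpoint $s=2$ is included, and there is a rate. As in [DS], $\tau_*$ may be small.

The table shows what replaces each part of the original argument.

| In [DS] | Here |
|---|---|
| Coercivity of covariant quadratic forms by contradiction, and a lower bound for the Hessian (§§2.2, 3.2) | One injectivity check at $\psi_0$, and a Neumann series |
| Bounds for $A_0$ by the maximum principle and $L^1$ elliptic theory (§2.2) | Not needed |
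| An $H^1$ energy estimate for $\dot\psi$, an evolution equation for $\eta$, and $H^2$ and $L^\infty$ bounds for $\mu\eta$ (§§2.1, 2.3) | An $H^1$ bound for $\mu\eta$, read off from (1) |
| Conservation of energy, and covariant Gårding, Gagliardo–Nirenberg and Brezis–Gallouet inequalities (§2.3, Appendix) | Ordinary Sobolev and elliptic estimates |
| Aubin–Lions compactness, convergence of spectral projections, and identification of weak limits (§§2.4, 3.3) | Identity (15) and Gronwall's inequality |

Three ingredients come from [DS] and are proved again below: the complex linearity of $\mathcal D_\psi$, the resulting cancellation in $\frac d{d\tau}\|\dot\psi\|^2$, and the div–curl bound for $\dot A$. Treating a stiff force as a multiplier, and using the time integral of a multiplier as an unknown, are devices from the theory of differential-algebraic equations [L, G].

### Tools

Besides Picard's theorem and Gronwall's inequality, we use two textbook facts; see [T] and [LM, Ch. III].

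**Sobolev embedding.** On $\Sigma$ we have $H^2\subset L^\infty$, $H^{1/2}\subset L^4$ and, by duality, $L^{4/3}\subset H^{-1/2}$. Hölder's inequality and the Leibniz rule then give
$$\|fg\|_{H^{r-1}}\le C\|f\|_{H^1}\|g\|_{H^r},\qquad r\in\{\tfrac12,1,2\}.\tag{6}$$

**Ellipticity.** A first-order elliptic operator $E$ with smooth coefficients on $\Sigma$ satisfies $\|f\|_{H^r}\le C(\|Ef\|_{H^{r-1}}+\|f\|)$ for $r=1,2$. If $E$ and its formal adjoint are injective on smooth sections, then $E:H^r\to H^{r-1}$ is an isomorphism for every real $r$.

The operators $\ell$ and $\bar\partial$ are elliptic, being of Cauchy–Riemann type.

From now on we take $\nabla$ to be the connection of $\psi_0$, so that
$$\psi_0=(0,\Phi_0),\qquad \bar\partial\Phi_0=0 .$$
This translates $A$ by a fixed smooth form and replaces the Sobolev norms by equivalent ones. Constants $C$ depend only on the geometry, $\psi_0$ and $K$. We always take $\tau_*\le1$.

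## 2. The equation in multiplier form

Normalize the norm on $(0,1)$-forms by $|d\bar z|^2=4e^{-2\rho}$. Integration by parts gives $\|\eta\|^2=\|D\Phi\|^2-\int B|\Phi|^2$, and hence Bogomolny's identity [Bo]:
$$\mathcal V=\pi N+\tfrac12\|m\|^2+\tfrac12\|\eta\|^2 .$$
Therefore $\mathcal V'(\psi)=\mathcal D_\psi^*(m,\eta)$, where the star denotes the formal adjoint.

The Hodge star multiplies $a_1+ia_2$ by $i$. So (3) gives the first of the following identities, and taking adjoints gives the second:
$$\mathcal D_\psi\mathbb J=i\,\mathcal D_\psi,\qquad \mathbb J\,\mathcal D_\psi^*=\mathcal D_\psi^*\,i .\tag{7}$$
For real $\chi$, formula (3) also gives
$$G_\psi\chi=\mathcal D_\psi^*(i\chi,0),\qquad \mathcal D_\psi G_\psi\chi=i\big((d^*d+|\Phi|^2)\chi,\ \chi\eta\big).\tag{8}$$

Let $\psi$ be a smooth solution of (1)–(2), and pair (1) with $G_\psi\chi$. By (7)–(8), the left side is $\int\dot m\,\chi$ and the $A_0$ term is zero. The other two terms vanish because $\mathcal V$ and $U$ are gauge invariant. Hence $\dot m=0$.

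By (7)–(8) we also have $\mathbb JG_\psi A_0=\mathcal D_\psi^*(-A_0,0)$. Thus (1)–(2) yield
$$\mathbb J\dot\psi-\mathcal D_\psi^*w=U'(\psi),\qquad \mathcal D_\psi\dot\psi=(0,\dot\eta),\qquad\text{where } w=(\mu m-A_0,\ \mu\eta).\tag{9}$$
The large parameter now appears only in the multiplier $w$. Note that the first component of $w$ is real.

The left sides in (9) define the operator
$$\mathcal T_\psi(u,w)=(\mathbb Ju-\mathcal D_\psi^*w,\ \mathcal D_\psi u).$$
Both $\mathcal D_\psi$ and $\mathcal T_\psi$ are affine in $\psi$:
$$\mathcal D_{\psi+u}=\mathcal D_\psi+Q(u),\qquad \mathcal T_{\psi+u}=\mathcal T_\psi+M(u).$$
Here $Q$ and $M$ are pointwise real-bilinear maps, involving no derivatives:
$$Q(a,\phi)(\tilde a,\tilde\phi)=\big(\bar\phi\tilde\phi,\ -ia^{0,1}\tilde\phi-i\tilde a^{0,1}\phi\big),\qquad M(u)(\tilde u,w)=\big(-Q(u)^*w,\ Q(u)\tilde u\big).$$

## 3. Invertibility and the limit equation

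**Lemma 1.** *There is a closed ball $\mathcal O=\{\|\psi-\psi_0\|_{\mathcal H_2}\le\delta\}$, with $\delta>0$, on which $\mathcal T_\psi:H^r\to H^{r-1}$ is invertible, with uniformly bounded inverse, for $r\in\{\frac12,1,2\}$.*

*Proof.* By (6), the operator $\mathcal T_\psi-\mathcal T_{\psi_0}=M(\psi-\psi_0)$ has norm at most $C\delta$. By a Neumann series, it suffices to treat $\psi=\psi_0$. Write $\mathcal D=\mathcal D_{\psi_0}$.

The principal part of $\mathcal D$ is $\ell\oplus\bar\partial$, so $\mathcal T_{\psi_0}$ is elliptic. It is also formally skew-adjoint. We therefore need only show that it is injective on smooth sections.

Suppose $\mathbb Ju=\mathcal D^*w$ and $\mathcal Du=0$. Then $\mathbb Ju$ is orthogonal to $\ker\mathcal D$, and by (7) it belongs to $\ker\mathcal D$. So $u=0$, and $w=(f,\xi)$ is orthogonal to the range of $\mathcal D$.

Integrating $m(\psi_0)=0$ gives $\|\Phi_0\|^2=|\Sigma|-4\pi N>0$. Thus $\Phi_0$ is a nonzero holomorphic section, and it has finitely many zeros.

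By (7), the range of $\mathcal D$ is a complex subspace. Apply (8), with $\eta=0$, to the real and imaginary parts of $f$. This shows that the range contains $((d^*d+|\Phi_0|^2)f,0)$. Pairing with $w$ gives $\|df\|^2+\|f\Phi_0\|^2=0$, so $f=0$.

Pairing $w$ with $\mathcal D(a,0)$ now gives $\langle\xi,ia^{0,1}\Phi_0\rangle=0$ for every $a$. Hence $\xi$ vanishes wherever $\Phi_0\ne0$, and so everywhere. ∎

**Proof of (a).** For $\psi\in\mathcal O$ define
$$(X(\psi),Y(\psi))=\mathcal T_\psi^{-1}(U'(\psi),0).$$
By (6), the maps $\psi\mapsto U'(\psi)\in H^1$ and $\psi\mapsto\mathcal T_\psi\in\mathcal L(H^2,H^1)$ are bounded and Lipschitz on $\mathcal O$. By Lemma 1 with $r=2$, so is $(X,Y):\mathcal O\to H^2$. In particular, $X$ is a bounded Lipschitz vector field on $\mathcal O\subset\mathcal H_2$.

We have $\mathbb JX\in\ker\mathcal D_\psi$ by (7), while $\mathbb JX-U'=\mathcal D_\psi^*Y$ is orthogonal to that kernel. Hence $\mathbb JX=P_\psi U'$, and (4) is the equation $\dot\psi_S=X(\psi_S)$. For small $\tau_*$ no solution can leave $\mathcal O$, and Picard's theorem gives exactly one solution on $[-\tau_*,\tau_*]$.

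The relation $\mathcal D_{\psi_S}\dot\psi_S=0$ says that (2) holds and that $m$ and $\eta$ are constant in time. So $\psi_S$ stays in $\mathcal S_N$. Finally,
$$\Omega(\dot\psi_S,n)=\langle U'(\psi_S),n\rangle\qquad\text{for all }n\in\ker\mathcal D_{\psi_S}.$$
This is Hamilton's equation for $U|_{\mathcal M_N}$. It is a smooth ordinary differential equation on $\mathcal M_N$, so its solution is unique. ∎

## 4. The uniform bound

**Lemma 2.** *If $\tau_*$ and $\varepsilon_*$ are small enough, every smooth solution of (1)–(2) satisfying (5) obeys, for $|\tau|\le\tau_*$,*
$$\psi(\tau)\in\mathcal O,\qquad \|\dot\psi(\tau)\|\le K+1,\qquad \|\eta(\tau)\|_{H^1}\le C/\mu .$$

*Proof.* Take $\varepsilon_*<\delta$. Let $I\subset[-\tau_*,\tau_*]$ be the largest interval containing $0$ on which the first two bounds hold. It is closed, and on it $\|\Phi\|_{L^\infty}\le C$.

Apply Lemma 1 with $r=1$ to $(0,w)$, and use the first equation in (9). On $I$ this gives
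$$\|\mu\eta\|_{H^1}\le\|w\|_{H^1}\le C\|\mathcal D_\psi^*w\|=C\|\mathbb J\dot\psi-U'(\psi)\|\le C.\tag{10}$$
The second equation in (9) contains $\ell\dot A=-\bar\Phi\dot\Phi$. By ellipticity of $\ell$,
$$\|\dot A\|_{H^1}\le C\big(\|\bar\Phi\dot\Phi\|+\|\dot A\|\big)\le C.\tag{11}$$

Now differentiate the first equation in (9):
$$\mathbb J\ddot\psi=\mathcal D_\psi^*\dot w+Q(\dot\psi)^*w+U''(\psi)\dot\psi .$$
Pair this with $\mathbb J\dot\psi$. By (7) and (9), the first term on the right contributes
$$\langle\dot w,i\mathcal D_\psi\dot\psi\rangle=\mu\langle\dot\eta,i\dot\eta\rangle=0 .$$
For the second term we have $Q(\dot\psi)\mathbb J\dot\psi=(i|\dot\Phi|^2,\,2\dot A^{0,1}\dot\Phi)$. Its first component is imaginary, so it is orthogonal to the real first component of $w$. We obtain
$$\frac12\frac d{d\tau}\|\dot\psi\|^2=2\langle\mu\eta,\dot A^{0,1}\dot\Phi\rangle+\langle U''(\psi)\dot\psi,\mathbb J\dot\psi\rangle .\tag{12}$$
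By Hölder's inequality, (10) and (11), the absolute value of the right side is at most
$$C\|\mu\eta\|_{L^4}\|\dot A\|_{L^4}\|\dot\Phi\|+C\|\dot\Phi\|^2\le C .$$
Therefore, on $I$,
$$\|\dot\psi(\tau)\|^2\le K^2+C|\tau| .\tag{13}$$

Next, integrating (11) and $\|\dot\Phi\|\le K+1$ in time gives
$$\|A\|_{H^1}+\|\Phi-\Phi_0\|\le C(\varepsilon+|\tau|).$$
By (6) and (10), the $H^1$ norm of $\bar\partial(\Phi-\Phi_0)=\eta+iA^{0,1}\Phi$ obeys the same bound. Ellipticity of $\bar\partial$ now gives
$$\|\psi(\tau)-\psi_0\|_{\mathcal H_2}\le C(\varepsilon+|\tau|).\tag{14}$$

Choose $\tau_*$ and $\varepsilon_*$ so small that (13) and (14) give the strict inequalities $\|\dot\psi\|<K+1$ and $\|\psi-\psi_0\|_{\mathcal H_2}<\delta$. Then $I$ is also open in $[-\tau_*,\tau_*]$, so it is the whole interval. The bound for $\eta$ is (10). ∎

## 5. Convergence

Let $\psi$ be as in Lemma 2. Adjoin to each curve the time integral of its multiplier:
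$$y=\Big(\psi,\int_0^\tau w\Big),\qquad y_S=\Big(\psi_S,\int_0^\tau Y(\psi_S)\Big).$$
Writing out both components of $\mathcal D$, equation (9) and the limit equation become
$$\mathcal T_\psi\dot y=(U'(\psi),0,\dot\eta),\qquad \mathcal T_{\psi_S}\dot y_S=(U'(\psi_S),0,0).$$
These equations differ only by the time derivative of the small quantity $\eta$.

Put $v=y-y_S$, and let $u=\psi-\psi_S$ be its first component. Since $\mathcal T_\psi=\mathcal T_{\psi_S}+M(u)$, the product rule gives
$$\frac d{d\tau}\Big(\mathcal T_\psi v-(0,0,\eta)\Big)=M(\dot\psi)v-M(u)\dot y_S+\big(U'(\psi)-U'(\psi_S),0,0\big).\tag{15}$$
This holds in $L^2$, because $\psi$ is smooth and $v$ is $C^1$ with values in $H^1$.

Call the right side $R$. Since $\Phi$ and $\Phi_S$ are uniformly bounded, we have pointwise
$$|R|\le C\big(1+|\dot\psi|+|\dot y_S|\big)\,|v| .$$
The factor in parentheses is bounded in $L^2$, by Lemma 2 and §3. Hence
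$$\|R\|_{H^{-1/2}}\le C\|R\|_{L^{4/3}}\le C\|v\|_{L^4}\le C\|v\|_{H^{1/2}} .$$

We have $\|\eta\|\le C\varepsilon$ throughout the interval. Also $v(0)=(\psi(0)-\psi_0,0)$, so $\|\mathcal T_{\psi(0)}v(0)\|\le C\varepsilon$. Integrate (15) and apply Lemma 1 with $r=\frac12$:
$$\|v(\tau)\|_{H^{1/2}}\le C\varepsilon+C\,\Big|\int_0^\tau\|v\|_{H^{1/2}}\Big| .$$
Gronwall's inequality yields
$$\sup_{|\tau|\le\tau_*}\|\psi(\tau)-\psi_S(\tau)\|_{H^{1/2}}\le C\varepsilon .\tag{16}$$

Under the hypotheses of Theorem A, condition (5) holds with a fixed $K$ for all large $\mu$, and $\varepsilon\to0$. By (16), $\psi_\mu-\psi_S\to0$ in $L^2$, uniformly in $\tau$. The difference is bounded in $\mathcal H_2$, since both curves lie in $\mathcal O$. Interpolating in each component gives uniform convergence in $\mathcal H_s$ for every $s<2$. This proves (b) and completes the proof of Theorem A. ∎

## 6. The endpoint estimate

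To prove Theorem B, write $\psi_S=(A_S,\Phi_S)$ and $\psi-\psi_S=(a,\phi)$. Since $\psi_S$ is a vortex,
$$\bar\partial\phi=\eta+ia^{0,1}\Phi+iA_S^{0,1}\phi .$$
Ellipticity of $\bar\partial$, together with (6), Lemma 2 and (16), gives
$$\|\phi\|_{H^2}\le C\big(\varepsilon+\|a\|_{H^1}+\|A_S\|_{H^1}\|\phi\|_{H^2}\big).$$
We have $\|A_S\|_{H^1}\le C\tau_*$, because $A_S(0)=0$ and $X$ is bounded. After decreasing $\tau_*$ we can absorb the last term:
$$\|\phi\|_{H^2}\le C(\varepsilon+\|a\|_{H^1}).\tag{17}$$

The middle component of (15) is
$$\frac d{d\tau}\big(\ell a+\bar\Phi\phi\big)=\overline{\dot\Phi}\,\phi-\bar\phi\,\dot\Phi_S .$$
Its right side has $L^2$ norm at most $C\|\phi\|_{L^\infty}\le C\|\phi\|_{H^2}$. Integrate in time, and use (16), (17) and ellipticity of $\ell$:
$$\|a(\tau)\|_{H^1}\le C\varepsilon+C\,\Big|\int_0^\tau\|a\|_{H^1}\Big| .$$
Gronwall's inequality and (17) give $\|a\|_{H^1}+\|\phi\|_{H^2}\le C\varepsilon$. ∎

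**Example.** Suppose $\psi(0)=\psi_0$. Since $\mathcal V'(\psi_0)=0$, equation (1) gives $\dot\psi(0)=-\mathbb JU'(\psi_0)+G_{\psi_0}A_0$. By (2), $\dot\psi(0)$ is orthogonal to the last term, so $\|\dot\psi(0)\|\le\|U'(\psi_0)\|$. Theorem B therefore applies for large $\mu$. In the original variables, the error in $H^1\times H^2$ is $O(|\lambda-1|)$ for $|t|\le\tau_*/|\lambda-1|$.
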